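\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\allowdisplaybreaks

\newcommand{\vertiii}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1
    \right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Endpoint bilinear Kakeya-Nikodym estimates]
{Endpoint bilinear Kakeya-Nikodym estimates for eigenfunctions with a common tube}
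\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the $\eps$-loss from the bilinear Kakeya-Nikodym estimates of Miao, Sogge, Xi and Yang on compact surfaces, and we prove a stronger, endpoint form of the common tube inequality that they proposed. We also obtain the sharp analog in every higher dimension. On surfaces the main step is to bound the $L^2$ norm of a product of eigenfunctions of frequencies $\ld\le\mu$ by the correlation of their masses in balls of radius $\ld^{-1/2}$. For this we use center of mass coordinates and the spectral theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth compact connected Riemannian manifold without boundary, of dimension $n\ge2$. We denote by $e_\ld$ any solution of $-\Delta_ge_\ld=\ld^2e_\ld$ with $\|e_\ld\|_{L^2(M)}=1$. Suppose first that $n=2$. Sogge's bound $\|e_\ld\|_{L^4(M)}\le C\ld^{1/8}$ from \cite{S88} was extended to products by Burq, G\'erard and Tzvetkov \cite{BGT1}, who showed that
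\begin{equation}\label{eq:BGT}
\|e_\ld e_\mu\|_{L^2(M)}\le C\ld^{\frac14},\qquad 0<\ld\le\mu .
\end{equation}
Both bounds are attained by the highest weight spherical harmonics, which concentrate near a closed geodesic.

Bourgain \cite{Bo} and Sogge \cite{S11} discovered that such concentration is necessary for a large $L^4$ norm. Let $\varPi$ be the set of geodesic segments of length one, and let $T_r(\gamma)$ be the $r$-neighborhood of $\gamma$. Blair and Sogge \cite{BS1} proved that for $0<\eps\le\frac12$
\begin{equation}\label{eq:BS}
\|e_\ld\|_{L^4(M)}\le C_\eps\ld^{\frac18}\sup_{\gamma\in\varPi}
\biggl(\int_{T_{\ld^{-1/2+\eps}}(\gamma)}|e_\ld|^2\,dx\biggr)^{\frac14}.
\end{equation}
Miao, Sogge, Xi and Yang \cite[Theorem 1.1]{MSXY} then refined \eqref{eq:BGT} in the same way:
\begin{equation}\label{eq:MSXY}
\|e_\ld e_\mu\|_{L^2(M)}\le C_\eps\ld^{\frac14}\sup_{\gamma\in\varPi}
\biggl(\int_{T_{\ld^{-1/2+\eps}}(\gamma)}|e|^2\,dx\biggr)^{\frac12}
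\quad\text{for } e=e_\ld\text{ and for }e=e_\mu .
\end{equation}
They raised two questions. The first \cite[Remark 5.3]{MSXY} is whether \eqref{eq:MSXY} holds with $\eps=0$. The second \cite[Remark 2.3]{MSXY} is whether a large product forces the two factors to concentrate in the same tube, in the sense that
\begin{equation}\label{eq:question}
\|e_\ld e_\mu\|_{L^2(M)}\le C_\eps\ld^{\frac14}\sup_{\gamma\in\varPi}
\biggl(\int_{T_{\ld^{-1/2+\eps}}(\gamma)}|e_\ld|^2\,dx
\int_{T_{\ld^{-1/2+\eps}}(\gamma)}|e_\mu|^2\,dx\biggr)^{\frac14}.
\end{equation}

Later work on Kakeya-Nikodym estimates has mostly concerned a single eigenfunction. Blair and Sogge \cite{BS2} reduced the loss in \eqref{eq:BS} to a power of $\log\ld$ and treated higher dimensions. For $n\ge3$ their results were improved, up to factors $\ld^\eps$, by Gao, Wu and Xi \cite{GWX}, Liu and Xi \cite{LX} and Qian \cite{Q}. We know of no earlier answer to the two bilinear questions.

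We answer both by one inequality. For $0<\ld\le\mu$, let
\begin{equation}\label{eq:K}
\cK(e_\ld,e_\mu)=\sup_{\gamma\in\varPi}\,\min\biggl\{
\int_{T_{\ld^{-1/2}}(\gamma)}|e_\ld|^2\,dx,\ \int_{T_{\ld^{-1/2}}(\gamma)}|e_\mu|^2\,dx\biggr\}
\end{equation}
be the largest mass that both eigenfunctions have in a single tube.

\begin{theorem}\label{thm:main}
Let $n=2$. There is a constant $C=C(M,g)$ such that for all eigenfunctions $e_\ld$, $e_\mu$ with $0<\ld\le\mu$,
\begin{equation}\label{eq:main}
\|e_\ld e_\mu\|_{L^2(M)}\le C\,\ld^{\frac14}\,\cK(e_\ld,e_\mu)^{\frac12}.
\end{equation}
\end{theorem}

The minimum of two nonnegative numbers is at most either of them, and at most their geometric mean. Hence \eqref{eq:MSXY} and \eqref{eq:question} hold with $\eps=0$. In particular $\|e_\ld e_\mu\|_{L^2}=O(1)$ as soon as, in each tube of width $\ld^{-1/2}$, one of the two factors has mass $O(\ld^{-1/2})$.

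Theorem \ref{thm:main} comes from a more precise statement, which says that the two factors must be large in the same small balls. Put
\[
\cA_rh(x)=r^{-n}\int_{B(x,r)}h(y)\,dy .
\]

\begin{theorem}\label{thm:balls}
Let $n=2$ and $c>0$. There is a constant $C=C(M,g,c)$ such that for $0<\ld\le\mu$ and $\delta=c\ld^{-1/2}$,
\begin{equation}\label{eq:balls}
\|e_\ld e_\mu\|_{L^2(M)}^2\le C\int_M\cA_\delta|e_\ld|^2\;\cA_\delta|e_\mu|^2\,dx,
\end{equation}
and
\begin{equation}\label{eq:pointmin}
\|e_\ld e_\mu\|_{L^2(M)}^2\le C\sup_{\gamma\in\varPi}\int_\gamma
\min\bigl\{\cA_\delta|e_\ld|^2,\ \cA_\delta|e_\mu|^2\bigr\}\,ds .
\end{equation}
\end{theorem}

Since $\cA_\delta$ is uniformly bounded on $L^2$, the two sides of \eqref{eq:balls} are comparable when $e_\mu=e_\ld$. Thus the masses of an eigenfunction in balls of radius $\ld^{-1/2}$, far above the wavelength, determine its $L^4$ norm up to a constant factor.

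The endpoint form of \eqref{eq:MSXY} is optimal for every individual eigenfunction on every surface, once the other factor is allowed to range over approximate spectral clusters. Fix $\chi\in\mathcal S(\R)$ with $\chi(0)=1$ and $\supp\widehat\chi\subset(\eps_0,2\eps_0)$, where $\eps_0>0$ is small compared with the injectivity radius, and write
\[
\chi_\nu=\chi\bigl(\nu-\sqrt{-\Delta_g}\bigr),\qquad
\vertiii{f}_{KN(\kappa)}=\biggl(\sup_{\gamma\in\varPi}\kappa^{\frac12}\int_{T_{\kappa^{-1/2}}(\gamma)}|f|^2\,dx\biggr)^{\frac12}.
\]

\begin{theorem}\label{thm:norm}
Let $n=2$. There are constants $C$ and $\nu_0$, depending on $(M,g)$ and $\chi$, such that for every $e_\ld$ with $\ld>0$ and every $\nu\ge\nu_0$,
\begin{equation}\label{eq:norm}
C^{-1}\vertiii{e_\ld}_{KN(\min\{\ld,\nu\})}\le
\sup_{\|h\|_2=1}\|e_\ld\,\chi_\nu h\|_{L^2(M)}
\le C\vertiii{e_\ld}_{KN(\min\{\ld,\nu\})}.
\end{equation}
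\end{theorem}

Now let $n\ge3$ and $2\le p\le\infty$. The universal bound for $\|e_\ld e_\mu\|_{L^p}$ is $C\ld^{\sigma_1}\mu^{\sigma_2}$, where
\begin{equation}\label{eq:sigma}
(\sigma_1,\sigma_2)=
\begin{cases}
\bigl(\frac{3(n-1)}4-\frac{n+1}{2p},\ \frac{n-1}4-\frac{n-1}{2p}\bigr),&2\le p\le\frac{2(n+1)}{n-1},\\[3pt]
\bigl(\frac{n-1}2,\ \frac{n-1}2-\frac np\bigr),&\frac{2(n+1)}{n-1}\le p\le\infty .
\end{cases}
\end{equation}
This is due to Burq, G\'erard and Tzvetkov \cite{BGT2} for $p=2$, $n\ge4$, to Guo, Han and Tacy \cite{GHT} for $p>2$, and to Gan, Zhang and Zhu \cite{GZZ} for $p=2$, $n=3$, where \cite{BGT2} had a logarithmic loss. It admits the following refinement, with $\cK$ still given by \eqref{eq:K}.

\begin{theorem}\label{thm:high}
Let $n\ge3$ and $2\le p\le\infty$. There is a constant $C=C(M,g,p)$ such that for $0<\ld\le\mu$,
\begin{equation}\label{eq:highp}
\|e_\ld e_\mu\|_{L^p(M)}\le C\,\ld^{\sigma_1}\mu^{\sigma_2}
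\min\bigl\{1,\ \ld^{\frac12}\cK(e_\ld,e_\mu)\bigr\}^{\frac12}.
\end{equation}
In particular,
\begin{equation}\label{eq:high2}
\|e_\ld e_\mu\|_{L^2(M)}\le C\,\ld^{\frac{n-2}2}
\min\bigl\{1,\ \ld^{\frac12}\cK(e_\ld,e_\mu)\bigr\}^{\frac12}.
\end{equation}
\end{theorem}

On round spheres, \eqref{eq:main} and \eqref{eq:high2} are attained for all pairs of frequencies and at every level of concentration between $\ld^{-(n-1)/2}\log\ld$ and $1$; see Proposition \ref{prop:sphere}. The case $e_\mu=e_\ld$ of \eqref{eq:high2}, with a loss $\ld^\eps$, is contained in \cite[Theorem 1.2]{Q}. A different bilinear bound for $n\ge3$, in terms of tube averages of $|e_\mu|^{n+1}$ and also with a loss $\ld^\eps$, is noted in \cite[Remark 3.1]{LX}.

\medskip

The loss in \eqref{eq:MSXY} comes from the microlocal cutoffs used in \cite{MSXY} and from a sum over dyadic angles. We use neither. We regard $e_\ld e_\mu$ as the restriction of $e_\ld(x)e_\mu(y)$ to the diagonal, and treat $x$ and $y$ as the positions of two particles with masses $\ld$ and $\mu$. For $|x-y|\lesssim\ld^{-1/2}$ their center of mass decouples from their relative position up to a bounded error, uniformly in $\mu$. The spectral theorem for the center of mass then handles all angles at once, and this gives \eqref{eq:balls}. To pass from balls to tubes we apply a weighted $L^2$ estimate to both factors, taking the smaller of their two local masses as the weight.

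Several ingredients have earlier sources. Tensor products of solutions underlie the bilinear virial identities of Planchon and Vega \cite{PV}, and related Euclidean identities for the Helmholtz equation are in Beltran and Vega \cite{BV}. Lemma \ref{lem:circle} is a quantitative use of the fact that two circles meet in at most two points, as in Fefferman \cite{Fe} and Zygmund \cite{Zy}. The weighted estimate uses a wave packet transform of C\'ordoba-Fefferman type \cite{CF} in the manner of Tataru \cite{Ta} and Smith \cite{Sm}; see also Blair \cite{Bl} for a phase space approach to Kakeya-Nikodym norms. Sums of products of local masses, estimated by integrating one mass along the rays of the other, appear in \cite[Section 2]{Q}, for a single frequency and $n\ge3$, in the proof of an estimate with a loss $\ld^\eps$. The localization used for Theorem \ref{thm:high} is Sogge's \cite{S16}.

Section \ref{sec:examples} contains the lower bounds, and Section \ref{sec:flow} the weighted estimate. In Section \ref{sec:I} we prove the four theorems, taking for granted one inequality in the plane. That inequality is proved in Section \ref{sec:II}.

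\section{Examples}\label{sec:examples}

We begin with the lower bound in \eqref{eq:norm}, which holds for arbitrary functions. The test functions are the usual ones of Knapp type, as in \cite[Section 2]{MSXY}.

\begin{proposition}\label{prop:knapp}
Let $n=2$. If $\nu_0$ is large enough, then for $\nu\ge\nu_0$, $0<\kappa\le\nu$ and $f\in L^2(M)$,
\[
\vertiii{f}_{KN(\kappa)}\le C\sup_{\|h\|_2=1}\|f\,\chi_\nu h\|_{L^2(M)} .
\]
\end{proposition}

\begin{proof}
Call the supremum $N$. By the Hadamard parametrix and stationary phase (see \cite{SH} and \cite[Lemma 5.1.3]{SF}), the kernel of $\chi_\nu$ is
\[
\nu^{\frac12}e^{i\nu d_g(x,y)}a(x,y)+O(1),
\]
where $a\in C^\infty(M\times M)$ does not depend on $\nu$, and is nonzero wherever $\widehat\chi(d_g(x,y))\ne0$. Fix $t_0$ with $\widehat\chi(t_0)\neq0$.

Let $\gamma$ be a unit speed geodesic, and take Fermi coordinates $(t,s)$ in which $\gamma(t)=(t,0)$. For a small constant $\eps_1>0$ consider the boxes
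\[
B=\{|t|\le\eps_1,\ |s|\le\eps_1\nu^{-\frac12}\},\qquad
B'=\{|t-t_0|\le\eps_1,\ |s|\le\eps_1\nu^{-\frac12}\}.
\]
If $x=(t,s)\in B$ and $y=(t',s')\in B'$, then $d_g(x,y)=t'-t+O(s^2+s'^2)$ by the first variation formula. The number $a_0=a(\gamma(0),\gamma(t_0))$ is bounded away from zero uniformly in $\gamma$. So we can fix $\eps_1$, independently of $\gamma$ and $\nu$, such that
\[
\bigl|e^{i\nu(d_g(x,y)-t'+t)}a(x,y)-a_0\bigr|\le|a_0|/2\quad\text{on }B\times B'.
\]
The function $h(y)=e^{-i\nu t'}\mathbf 1_{B'}(y)$ has $\|h\|_2^2\approx\nu^{-1/2}$, and for large $\nu$ it satisfies $|\chi_\nu h|\gtrsim1$ on $B$. Therefore
\[
\int_B|f|^2\,dx\lesssim\nu^{-\frac12}N^2 .
\]
Any tube of length one and width $\kappa^{-1/2}$ is covered by $O((\nu/\kappa)^{1/2})$ such boxes. To see this, cut it into $O(1)$ pieces of small diameter, and in each piece use the geodesics normal to a transversal, spaced by a small multiple of $\nu^{-1/2}$. Summing over the boxes proves the claim.
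\end{proof}

The next example shows that the dependence on $\cK$ in \eqref{eq:main} and \eqref{eq:high2} is correct when both factors are exact eigenfunctions.

\begin{proposition}\label{prop:sphere}
Let $2\le\ld\le\mu$ be frequencies of the round sphere $\mathbb S^n$, and let $\ld^{-(n-1)/2}\log\ld\le k\le1$. There are eigenfunctions with $\cK(e_\ld,e_\mu)\lesssim k$ and
\[
\|e_\ld e_\mu\|_2^2\gtrsim
\begin{cases}\ld^{\frac12}k,&n=2,\\ \ld^{n-2}\min\{1,\ld^{\frac12}k\},&n\ge3 .\end{cases}
\]
\end{proposition}

\begin{proof}
In this proof all tubes have width $\ld^{-1/2}$. We first choose normalized eigenfunctions $Q_\ld,Q_\mu$ and a number $0<t\le\frac12$.

If $n=2$, let $Q_\ld$ be the normalization of $(x_1+ix_2)^j$, where $\ld^2=j(j+1)$, and define $Q_\mu$ likewise. Then $|Q_\ld|^2\approx\ld^{1/2}(1-x_3^2)^j$, and integration over $|x_3|\le\mu^{-1/2}$ gives $\|Q_\ld Q_\mu\|_2^2\gtrsim\ld^{1/2}$. Put $t^2=k/4$.

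If $n\ge3$, let $Q_\ld,Q_\mu$ be the zonal harmonics with pole $o$. The classical asymptotics of ultraspherical polynomials \cite[Chapters VII, VIII]{Sz} give, for a small $c_1>0$,
\begin{gather*}
|Q_\ld(x)|^2\lesssim d_g(x,\{o,-o\})^{1-n},\qquad
|Q_\ld|^2\gtrsim\ld^{n-1}\ \text{ on }B(o,c_1/\ld),\\
\int_{B(o,c_1/\ld)}|Q_\mu|^2\,dx\gtrsim\ld^{-1}.
\end{gather*}
Hence $\|Q_\ld Q_\mu\|_2^2\gtrsim\ld^{n-2}$, while the mass of $Q_\ld$ in any tube is at most a constant times
\[
\ld^{-\frac12}+\ld^{-\frac{n-1}2}\int_{\ld^{-1/2}}^\infty s^{1-n}\,ds\lesssim\ld^{-\frac12}.
\]
Put $t^2=\frac14\min\{1,\ld^{1/2}k\}$.

In both cases $tQ_\ld$ has mass $O(k)$ in every tube. By Burq and Lebeau \cite{BL}, there is a normalized spherical harmonic $Y$ of frequency $\ld$ with $\|Y\|_\infty^2\lesssim\log\ld$, and it too has mass $O(k)$ in every tube. The functions $Y\pm tQ_\ld$ have norms in $[\frac12,\frac32]$. By the triangle inequality, one of them satisfies $\|(Y\pm tQ_\ld)Q_\mu\|_2\ge t\|Q_\ld Q_\mu\|_2$. We take its normalization for $e_\ld$, and $e_\mu=Q_\mu$.
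\end{proof}

\begin{remark}\label{rem:radius}
The radius in \eqref{eq:balls} cannot be of larger order than $\ld^{-1/2}$. On $\mathbb S^2$ we have $\cA_r|Q_\ld|^2\lesssim r^{-1}$. So for the pair $Q_\ld,Q_\mu$ and the radius $r$, the right side is $O(r^{-1})$, whereas the left side is $\gtrsim\ld^{1/2}$. Also, \eqref{eq:balls} cannot be reversed for all pairs. If $e_\ld$ is the normalization of $x_3(x_1+ix_2)^{j-1}$ and $e_\mu=Q_\mu$, the two sides are comparable to $\ld^{3/2}\mu^{-1}$ and $\ld^{1/2}$ respectively.
\end{remark}

\section{Local averages and the geodesic flow}\label{sec:flow}

\subsection{Notation}
In this section $n\ge2$ is arbitrary. Fix $\ld_*\in(0,1]$ not exceeding the smallest positive frequency of $M$. From now on $\ld_*\le\ld\le\mu$ are real numbers, not necessarily in the spectrum, and
\[
\delta=c\,\ld^{-\frac12}.
\]
Here $c>0$ is any sufficiently small constant, so that $\delta$ is much smaller than $1$ and than the injectivity radius. Implicit constants may depend on $(M,g)$, $\ld_*$, $c$ and fixed cutoff functions, but not on the frequencies. For $u\in C^\infty(M)$ we set
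\[
P_\ld u=\ld^{-1}(\Delta_g+\ld^2)u,\qquad D_\ld u=|u|^2+|P_\ld u|^2 .
\]
In particular $D_\ld e_\ld=|e_\ld|^2$.

The operators $\cA_r$ have symmetric kernels, and $|B(x,r)|\approx r^n$ for $r\le1$. Comparing kernels, we find that for $h\ge0$ and $0<r\le s\le1$,
\begin{equation}\label{eq:A}
\cA_rh\le(s/r)^n\cA_sh,\qquad \cA_s\cA_rh\lesssim\cA_{s+r}h,\qquad \cA_sh\lesssim\cA_{2s}\cA_rh .
\end{equation}
The first of these holds for all $s\ge r$, so it is enough to prove Theorem \ref{thm:balls} for small $c$. A segment $\gamma\in\varPi$ spends time $O(r)$ in any ball of radius $r$, and therefore
\begin{equation}\label{eq:Atube}
\int_\gamma\cA_rh\,ds\lesssim r^{1-n}\int_{T_r(\gamma)}h\,dx .
\end{equation}

\subsection{A weighted estimate}
The next proposition expresses the fact that, above the scale $\nu^{-1/2}$, the mass of a quasimode of frequency $\nu$ travels along geodesics.

\begin{proposition}\label{prop:weight}
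Let $\nu\ge\ld$, and let $v\in C^\infty(M)$ satisfy $\|v\|_2\le1$ and $\|P_\nu v\|_2\le1$. For every bounded measurable $\omega\ge0$,
\begin{equation}\label{eq:weight}
\int_M\omega\,\cA_\delta|v|^2\,dx\lesssim\sup_{\gamma\in\varPi}\int_\gamma\cA_{3\delta}\omega\,ds .
\end{equation}
\end{proposition}

\begin{proof}
Denote the supremum by $S$, and put $r=c\nu^{-1/2}\le\delta$ and $\omega_1=\cA_{2\delta}\omega$. We have $\omega_1(x)\lesssim\cA_{3\delta}\omega(x')$ whenever $d_g(x,x')\le\delta$, and so
\begin{equation}\label{eq:omega1}
\sup_{\gamma\in\varPi}\int_\gamma\omega_1\,ds\lesssim S,\qquad \sup_M\omega_1\lesssim\delta^{-1}S .
\end{equation}
Take a real $\varphi\in C_0^\infty((-2,2))$ equal to $1$ on $[-1,1]$, and let $\varphi_r(z)=r^{-n/2}\varphi(|z|/r)$. On $TM$ define
\[
w(x,z)=v(\exp_xz),\qquad Z=\varphi_rw,\qquad
F(x,\xi)=(2\pi)^{-\frac n2}\int_{T_xM}e^{-i\langle\xi,z\rangle}Z(x,z)\,dz .
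\]
By Plancherel's theorem, $\cA_r|v|^2(x)\lesssim\int|F(x,\xi)|^2d\xi$. With the last inequality of \eqref{eq:A} and the symmetry of $\cA_{2\delta}$, this reduces \eqref{eq:weight} to
\begin{equation}\label{eq:phasespace}
\int_{TM}\omega_1(x)\,|F(x,\xi)|^2\,dx\,d\xi\lesssim S .
\end{equation}

We shall use two standard bounds:
\begin{equation}\label{eq:twofacts}
\|\nabla^jv\|_2\lesssim\nu^j\quad(j=0,1,2),\qquad
r^{-n}\int_M\int_{|z|\le2r}|h(\exp_xz)|\,dz\,dx\lesssim\|h\|_{L^1(M)} .
\end{equation}
The first is elliptic regularity, and the second follows from Fubini's theorem. They give $\|F\|_{L^2(TM)}\lesssim1$. In normal coordinates about $x$,
\[
(\Delta_gv)(\exp_xz)=\Delta_zw+O\bigl(|z|^2|\nabla_z^2w|+|z||\nabla_zw|\bigr).
\]
Since $r^2\nu^2\approx\nu$, it follows from \eqref{eq:twofacts} that
\begin{equation}\label{eq:flat}
\|\varphi_r(\Delta_z+\nu^2)w\|_{L^2(TM)}\lesssim\nu .
\end{equation}
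By the product rule, $\|(\Delta_z+\nu^2)Z\|_{L^2(TM)}\lesssim\nu/r$. Hence
\[
\int_{\{|\xi|<\nu/2\}}|F|^2\,dx\,d\xi\lesssim(\nu r)^{-2}\lesssim r^2\le\delta .
\]
By \eqref{eq:omega1}, the region $|\xi|<\nu/2$ contributes $O(S)$ to \eqref{eq:phasespace}.

For the remaining region we derive a transport equation. Choose an orthonormal basis of $T_xM$, and let $\nabla^H_1,\dots,\nabla^H_n$ be the corresponding horizontal derivatives, in which the fiber variable moves by parallel transport. Both $\nabla_j^Hw$ and $\partial_{z_j}w$ are of the form $dv(J(1))$, where $J$ is a Jacobi field along $t\mapsto\exp_x(tz)$. If $\mathbf e_j$ is the $j$-th basis vector, the data $(J(0),J'(0))$ are $(\mathbf e_j,0)$ in the first case and $(0,\mathbf e_j)$ in the second. In a parallel frame $J''=O(|z|^2)J$, so $J(1)=\mathbf e_j+O(|z|^2)$ in both cases. Consequently
\[
\nabla^Hw=(I+B)\nabla_zw,\qquad B=O(|z|^2),\quad\nabla_zB=O(|z|),
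\]
with a smooth matrix $B(x,z)$ that does not depend on $v$. Also $\nabla^H\varphi_r=0$. From the identity
\[
2\dv_z(\varphi_r\nabla_zw)=\Delta_z(\varphi_rw)+\varphi_r\Delta_zw-w\Delta_z\varphi_r
\]
we obtain
\begin{equation}\label{eq:Zeq}
2\dv_z\nabla^HZ=(\Delta_z-\nu^2)Z+\cR,
\end{equation}
where
\[
\cR=\varphi_r(\Delta_z+\nu^2)w-w\Delta_z\varphi_r+2\dv_z(\varphi_rB\nabla_zw).
\]
By \eqref{eq:twofacts} and \eqref{eq:flat}, $\|\cR\|_{L^2(TM)}\lesssim\nu+r^{-2}+r\nu+r^2\nu^2\lesssim\nu$.

Parallel transport is an isometry, so $\nabla^H$ commutes with the Fourier transform in the fibers. The vector field $\cX=\sum\xi_j\nabla_j^H$ generates the geodesic flow, and \eqref{eq:Zeq} becomes
\[
2i\cX F=-(|\xi|^2+\nu^2)F+\widehat{\cR}.
\]
The coefficient of $F$ is real. Thus $\cX|F|^2=\operatorname{Im}(\overline F\widehat\cR)$, and
\begin{equation}\label{eq:transport}
\bigl\|\cX|F|^2\bigr\|_{L^1(TM)}\lesssim\nu .
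\end{equation}

Let $\Omega=\{|\xi|\ge\nu/2\}$, and let $\Phi_t$ be the flow of $|\xi|^{-1}\cX$ on $\Omega$. It preserves the Liouville measure $dx\,d\xi$, and its orbits project to unit speed geodesics. For $0\le t\le1$,
\[
|F|^2\circ\Phi_t\le F^*:=|F|^2+\frac2\nu\int_0^1\bigl|\cX|F|^2\bigr|\circ\Phi_s\,ds,
\]
and $\int_\Omega F^*\lesssim1$ by \eqref{eq:transport}. Using \eqref{eq:omega1} once more,
\[
\int_\Omega\omega_1|F|^2=\int_\Omega\int_0^1(\omega_1|F|^2)\circ\Phi_t\,dt
\le\int_\Omega F^*\int_0^1\omega_1\circ\Phi_t\,dt\lesssim S .
\]
This proves \eqref{eq:phasespace}.
\end{proof}

\section{Proof of the main theorems I: From balls to a common tube}\label{sec:I}

\subsection{The common tube}
The following lemma holds in every dimension.

\begin{lemma}\label{lem:min}
Suppose that $u,v\in C^\infty(M)$ satisfy
\begin{equation}\label{eq:quasi}
\|P_\ld^ju\|_2\le1,\qquad\|P_\mu^jv\|_2\le1,\qquad j=0,1,2 .
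\end{equation}
Then
\begin{align*}
\int_M\cA_\delta D_\ld u\;\cA_\delta D_\mu v\,dx
&\lesssim\sup_{\gamma\in\varPi}\int_\gamma\min\{\cA_{4\delta}D_\ld u,\ \cA_{4\delta}D_\mu v\}\,ds\\
&\lesssim\delta^{1-n}\sup_{\gamma\in\varPi}\min\biggl\{\int_{T_{4\delta}(\gamma)}D_\ld u\,dx,\ \int_{T_{4\delta}(\gamma)}D_\mu v\,dx\biggr\}.
\end{align*}
\end{lemma}

\begin{proof}
Let $\omega=\min\{\cA_\delta D_\ld u,\cA_\delta D_\mu v\}$. Then
\[
\cA_\delta D_\ld u\;\cA_\delta D_\mu v\le\omega\,\cA_\delta D_\ld u+\omega\,\cA_\delta D_\mu v .
\]
Apply Proposition \ref{prop:weight} to $u$ and $P_\ld u$ with $\nu=\ld$, and to $v$ and $P_\mu v$ with $\nu=\mu$. The integral of the right side is then $\lesssim\sup_\gamma\int_\gamma\cA_{3\delta}\omega\,ds$. Since $\cA_{3\delta}$ preserves order, \eqref{eq:A} gives
\[
\cA_{3\delta}\omega\lesssim\min\{\cA_{4\delta}D_\ld u,\ \cA_{4\delta}D_\mu v\}.
\]
This is the first inequality. The second follows from \eqref{eq:Atube}.
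\end{proof}

\subsection{Surfaces}
In isothermal coordinates the eigenvalue equation reads $(\Delta+\ld^2\rho)u=0$, where $\Delta$ is the flat Laplacian. We need the following estimate for this operator, which we prove in Section \ref{sec:II}.

\begin{proposition}\label{prop:plane}
Let $\rho\in C^\infty(\R^2)$ be real, with $|\rho-1|\le\frac1{100}$ and $\|\rho\|_{C^2}<\infty$, and put $L_\ld=\ld^{-1}(\Delta+\ld^2\rho)$. For $u,v\in C_0^\infty(\R^2)$ let
\[
U=|u|^2+\ld^{-2}|\nabla u|^2+|L_\ld u|^2,\qquad
V=|v|^2+\mu^{-2}|\nabla v|^2+|L_\mu v|^2 .
\]
Then
\begin{equation}\label{eq:plane}
\int_{\R^2}|uv|^2\,dx\le C\cE,\qquad
\cE:=\delta^{-2}\iint_{|x-y|\le\delta}U(x)V(y)\,dx\,dy,
\end{equation}
where $C$ depends only on $c$, $\ld_*$ and $\|\rho\|_{C^2}$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:main}, \ref{thm:balls} and \ref{thm:norm}]
We claim that for $n=2$ and all $u,v\in C^\infty(M)$,
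\begin{equation}\label{eq:surface}
\|uv\|_{L^2(M)}^2\lesssim\int_M\cA_{\delta}D_\ld u\;\cA_{\delta}D_\mu v\,dx .
\end{equation}
Every point of $M$ is the center of a coordinate disc in which $g=\rho\,|dx|^2$ and $\rho(0)=1$. After shrinking the disc we can extend $\rho$ to $\R^2$ so that it satisfies the hypotheses of Proposition \ref{prop:plane}. In the disc, $L_\ld=\rho P_\ld$. Choose finitely many smooth real functions $\phi_i$, each supported in such a disc, with $\sum\phi_i^2=1$. Then $uv=\sum(\phi_iu)(\phi_iv)$. By the product rule, the function $U$ associated with $\phi_iu$ is at most a constant times
\[
U_g=D_\ld u+\ld^{-2}|\nabla u|_g^2 .
\]
The same holds for $\phi_iv$ and $V_g=D_\mu v+\mu^{-2}|\nabla v|_g^2$. So \eqref{eq:plane} gives
\[
\|uv\|_{L^2(M)}^2\lesssim\delta^{-2}\iint_{d_g(x,y)<2\delta}U_g(x)V_g(y)\,dx\,dy
\lesssim\int_M\cA_{3\delta}U_g\;\cA_{3\delta}V_g\,dx .
\]
In the last step we used that $B(x,3\delta)\cap B(y,3\delta)\supset B(x,\delta)$ when $d_g(x,y)<2\delta$. By Caccioppoli's inequality,
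\[
\int_{B(x,3\delta)}|\nabla u|_g^2\lesssim\int_{B(x,4\delta)}\bigl(|u||\Delta_gu|+\delta^{-2}|u|^2\bigr)
\lesssim\ld^2\int_{B(x,4\delta)}D_\ld u .
\]
Hence $\cA_{3\delta}U_g\lesssim\cA_{4\delta}D_\ld u$, and likewise $\cA_{3\delta}V_g\lesssim\cA_{4\delta}D_\mu v$. Replacing $c$ by $c/4$ we obtain \eqref{eq:surface}.

For eigenfunctions, \eqref{eq:surface} is \eqref{eq:balls}. The first inequality of Lemma \ref{lem:min} then gives \eqref{eq:pointmin}, after we replace $c$ by $c/4$ again. The second shows that, for $c\le\frac14$ and any $u,v$ satisfying \eqref{eq:quasi},
\begin{equation}\label{eq:mainquasi}
\|uv\|_{L^2(M)}^2\lesssim\ld^{\frac12}\sup_{\gamma\in\varPi}
\min\biggl\{\int_{T_{\ld^{-1/2}}(\gamma)}D_\ld u\,dx,\ \int_{T_{\ld^{-1/2}}(\gamma)}D_\mu v\,dx\biggr\}.
\end{equation}
This contains Theorem \ref{thm:main}.

Finally, $\nu^{-1}|\nu^2-\tau^2|\lesssim(1+|\nu-\tau|)^2$ for $\nu\ge1$ and $\tau\ge0$. Hence $\|P_\nu^j\chi_\nu h\|_2\lesssim\|h\|_2$ for $j=0,1,2$. We apply \eqref{eq:mainquasi} to $e_\ld$ and a fixed multiple of $\chi_\nu h$, taking for $u$ the one with the lower frequency, and we keep in the minimum the term that contains $e_\ld$. This gives the upper bound in \eqref{eq:norm}. The lower bound is Proposition \ref{prop:knapp}.
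\end{proof}

\subsection{Higher dimensions}
For $n\ge3$ the estimate that replaces \eqref{eq:surface} is easier, since it can be had by localizing the universal bounds. Let $E_k$, $k=1,2,\dots$, be the spectral projection of $\sqrt{-\Delta_g}$ onto $[k-1,k)$. For $2\le p\le\infty$ and the exponents \eqref{eq:sigma}, the results of \cite{BGT2,GHT,GZZ}, all of which are included in \cite[Theorem 1.4]{GZZ}, state that
\begin{equation}\label{eq:cluster}
\|E_kf\,E_lh\|_{L^p(M)}\lesssim k^{\sigma_1}l^{\sigma_2}\|f\|_2\|h\|_2
\end{equation}
for $k\le l$. (For bounded $k$ this is Sogge's linear estimate \cite{S88}.) As $\sigma_1\ge\sigma_2\ge0$, it also holds for $k>l$.

\begin{proof}[Proof of Theorem \ref{thm:high}]
In view of \eqref{eq:cluster}, it suffices to prove \eqref{eq:highp} with the minimum replaced by $\ld^{1/2}\cK$. Following \cite{S16}, take an even $\varrho\in\mathcal S(\R)$ with $\varrho\ge0$, $\varrho(0)=1$ and $\supp\widehat\varrho\subset(-1,1)$. For $\nu\in\{\ld,\mu\}$ let
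\begin{align*}
S_\nu&=\varrho\bigl(\delta(\sqrt{-\Delta_g}-\nu)\bigr)+\varrho\bigl(\delta(\sqrt{-\Delta_g}+\nu)\bigr)\\
&=\frac1{\pi\delta}\int\widehat\varrho(t/\delta)\cos(t\nu)\cos\bigl(t\sqrt{-\Delta_g}\bigr)\,dt .
\end{align*}
By finite propagation speed, the kernel of $S_\nu$ vanishes for $d_g(x,y)\ge\delta$. Moreover $S_\nu e_\nu=(1+\varrho(2\delta\nu))e_\nu$. So on any ball $B$ of radius $\delta$,
\begin{equation}\label{eq:localize}
|e_\nu|\le|S_\nu(\mathbf 1_{2B}e_\nu)| .
\end{equation}
For every $N$ we have $\|E_kS_\nu f\|_2\le C_N(1+\delta|k-\nu|)^{-N}\|E_kf\|_2$. Also $k\lesssim\nu(1+\delta|k-\nu|)$, because $\delta\nu\gtrsim1$. By the Cauchy-Schwarz inequality, for fixed $\sigma\ge0$,
\[
\sum_kk^\sigma\|E_kS_\nu f\|_2\lesssim\nu^\sigma\delta^{-\frac12}\|f\|_2 .
\]
We expand the right side of \eqref{eq:localize} by means of the $E_k$, for both values of $\nu$, and apply \eqref{eq:cluster} to each product. This yields
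\[
\|e_\ld e_\mu\|_{L^p(B)}\lesssim\ld^{\sigma_1}\mu^{\sigma_2}\delta^{-1}\|e_\ld\|_{L^2(2B)}\|e_\mu\|_{L^2(2B)} .
\]
Since $2B\subset B(x,3\delta)$ for every $x\in B$, it follows that
\[
\|e_\ld e_\mu\|_{L^p(B)}^2\lesssim\ld^{2\sigma_1}\mu^{2\sigma_2}\delta^{n-2}
\int_B\cA_{3\delta}|e_\ld|^2\,\cA_{3\delta}|e_\mu|^2\,dx .
\]
Cover $M$ by such balls with bounded overlap. As $p\ge2$, the sum of the left sides is at least $\|e_\ld e_\mu\|^2_{L^p(M)}$. We take $c\le\frac1{12}$ and apply Lemma \ref{lem:min} with $3\delta$ in place of $\delta$. The result is
\[
\|e_\ld e_\mu\|_{L^p(M)}^2\lesssim\ld^{2\sigma_1}\mu^{2\sigma_2}\,\delta^{-1}\,\cK(e_\ld,e_\mu),
\]
as required.
\end{proof}

\section{Proof of the main theorems II: Restriction to the diagonal}\label{sec:II}

It remains to prove Proposition \ref{prop:plane}. The operators $L_\ld$ and $L_\mu$ have real coefficients, so we may assume that $u$ and $v$ are real. We write $f=uv$. All norms in this section are $L^2$ norms, over $\R^2$ or $\R^4$, and Fourier transforms are unitary.

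\subsection{Center of mass coordinates}
Put
\[
\Lambda=\ld+\mu,\qquad\alpha=\frac\ld\Lambda,\qquad\beta=\frac\mu\Lambda,\qquad
m=\frac{\ld\mu}\Lambda=\beta\ld=\alpha\mu .
\]
Then $\ld/2\le m\le\ld$, so that $m\approx\ld\approx\delta^{-2}\ge\delta^{-1}\geq1$. On $\R^2\times\R^2$ we use the coordinates
\[
X=\alpha x+\beta y,\quad z=x-y,\qquad\text{that is,}\qquad x=X+\beta z,\quad y=X-\alpha z .
\]
They satisfy $dx\,dy=dX\,dz$, $\nabla_x=\alpha\nabla_X+\nabla_z$ and $\nabla_y=\beta\nabla_X-\nabla_z$. Hence
\begin{equation}\label{eq:com}
\ld^{-1}\Delta_x+\mu^{-1}\Delta_y=\Lambda^{-1}\Delta_X+m^{-1}\Delta_z .
\end{equation}
Let
\[
H=\frac m\Lambda\bigl(\Delta_X+\Lambda^2\rho(X)\bigr).
\]
This is a self-adjoint operator on $L^2(\R^2_X)$, whose domain is the Sobolev space of order two. Fix $\psi\in C_0^\infty(\{|z|<1\})$ with $\psi(0)=1$, and set
\[
w(X,z)=u(x)v(y),\qquad W=\psi(z/\delta)\,w,\qquad W_j=(\partial_j\psi)(z/\delta)\,w\quad(j=1,2).
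\]
These functions are in $C_0^\infty(\R^4)$, and $W(X,0)=f(X)$.

\begin{lemma}\label{lem:equation}
The function $F=(H+\Delta_z)W$ can be written as
\begin{equation}\label{eq:F}
F=\delta^{-2}G+2\delta^{-1}(\partial_{z_1}W_1+\partial_{z_2}W_2),\qquad\|G\|^2\lesssim\delta^2\cE .
\end{equation}
Moreover, $\|F\|^2\lesssim m^2\cE$.
\end{lemma}

\begin{proof}
By \eqref{eq:com},
\[
m^{-1}(H+\Delta_z)w=L_\ld u(x)\,v(y)+u(x)\,L_\mu v(y)+\bigl(\Lambda\rho(X)-\ld\rho(x)-\mu\rho(y)\bigr)w .
\]
Expand $\rho(x)$ and $\rho(y)$ about $X$. The linear terms cancel because $\ld\beta=\mu\alpha$, and so
\[
|\Lambda\rho(X)-\ld\rho(x)-\mu\rho(y)|\lesssim(\ld\beta^2+\mu\alpha^2)|z|^2=m|z|^2\lesssim1
\quad\text{for }|z|\le\delta .
\]
Thus $|(H+\Delta_z)w|^2\lesssim\delta^{-4}U(x)V(y)$ for $|z|\le\delta$. The product rule now gives \eqref{eq:F} with
\[
G=\delta^2\psi(z/\delta)(H+\Delta_z)w-(\Delta\psi)(z/\delta)\,w .
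\]
Next, $\nabla_zw=m\bigl(\ld^{-1}\nabla u(x)\,v(y)-\mu^{-1}u(x)\nabla v(y)\bigr)$, whence $\|\partial_{z_j}W_j\|^2\lesssim m^2\delta^2\cE$. Together with \eqref{eq:F}, this proves the bound for $F$.
\end{proof}

\subsection{Removing opposite directions}
If $\rho=1$ and $u,v$ are plane waves meeting at an angle $\theta$, then $Hf=m^2(2-2\cos\theta)f$. The geometric estimate in the next subsection degenerates at $\theta=\pi$, which corresponds to the value $4m^2$. We show that this part of the spectrum of $H$ need not be estimated at all. Let
\[
R=\sqrt{7/2}\;m,\qquad\Theta=m^{-1}(R^2-H)_+^{1/2},
\]
where $s_+=\max\{s,0\}$ and $\Theta$ is defined by the spectral theorem.

\begin{lemma}\label{lem:positive}
We have $\|f\|^2\lesssim\|\Theta f\|^2+\cE$.
\end{lemma}

\begin{proof}
Since $u$ and $v$ are real, we have the classical ground state identity
\[
|\nabla(uv)|^2=v^2|\nabla u|^2+\nabla(u^2v)\cdot\nabla v .
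\]
Dropping the first term on the right and integrating by parts, we get
\[
\|\nabla f\|^2\ge-\int u^2v\,\Delta v\,dx\ge\mu^2\int\rho f^2\,dx-\mu\|f\|\,\|uL_\mu v\| .
\]
Now $\frac m\Lambda(\Lambda^2-\mu^2)=m^2(2+\ld/\mu)\le3m^2$ and $\rho\le1.01$. Therefore
\begin{equation}\label{eq:mean}
\langle Hf,f\rangle\le3.03\,m^2\|f\|^2+m\|f\|\,\|uL_\mu v\| .
\end{equation}
Interior elliptic regularity and the Sobolev embedding, rescaled to a disc of radius $\delta$, give
\[
|u(y)|^2\lesssim\int_{|x-y|\le\delta}\bigl(\delta^{-2}|u|^2+\delta^2|\Delta u|^2\bigr)\,dx
\lesssim\delta^2\ld^4\int_{|x-y|\le\delta}U(x)\,dx .
\]
Multiplying by $|L_\mu v(y)|^2\le V(y)$ and integrating, we find $\|uL_\mu v\|^2\lesssim\delta^4\ld^4\cE\lesssim m^2\cE$. So \eqref{eq:mean} implies
\[
\|\Theta f\|^2\ge m^{-2}\langle(R^2-H)f,f\rangle\ge0.47\,\|f\|^2-C\cE^{\frac12}\|f\|,
\]
and the lemma follows.
\end{proof}

\subsection{Integrals over circles}
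For $Z\in C_0^\infty(\R^4)$ let $\widehat Z(\zeta)\in L^2(\R_X^2)$ be its Fourier transform in $z$, and let $d\sigma$ denote arc length. Estimating an integral over $|\zeta|=r$ by the Cauchy-Schwarz inequality costs a factor $2\pi r$. For the functions $W$ and $W_j$ the cost is only $O(\delta^{-1})$.

\begin{lemma}\label{lem:circle}
Let $Z$ be one of $W,W_1,W_2$, and let $q(\zeta)$ be a Borel function with $|q|\le1$. Then
\begin{equation}\label{eq:circle}
\int_0^R\Bigl\|\int_{|\zeta|=r}q(\zeta)\widehat Z(\zeta)\,d\sigma(\zeta)\Bigr\|^2dr\lesssim\delta\,\cE .
\end{equation}
\end{lemma}

\begin{proof}
Take $\vartheta\in C_0^\infty(\R^2)$ with $\sum_{i\in\Z^2}\vartheta(\,\cdot-i)=1$, and split $Z$ into the pieces $\vartheta(X/\delta-i)Z$. The operation inside the norm commutes with multiplication by functions of $X$, and the supports of the pieces have bounded overlap in $X$. It is therefore enough to show that, for each piece, the left side of \eqref{eq:circle} is at most a constant times
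\begin{equation}\label{eq:piece}
\delta^{-1}\iint_{\supp\Gamma}U(x)V(y)\,dx\,dy .
\end{equation}
Here the piece is written as $\Gamma w$, with $\Gamma$ the product of the cutoffs in $X$ and in $z$.

The derivatives of $\Gamma$ of order $j$ in $(x,y)$ are $O(\delta^{-j})$. On its support, $\rho(x)$ and $\rho(y)$ differ from the constant $\rho_0=\rho(\delta i)$ by $O(\delta)$. We compute
\begin{multline*}
(\ld^{-2}\Delta_x+\rho_0)(\Gamma w)\\
=\Bigl(\ld^{-1}\Gamma L_\ld u+(\rho_0-\rho(x))\Gamma u+2\ld^{-2}\nabla_x\Gamma\cdot\nabla u+\ld^{-2}u\,\Delta_x\Gamma\Bigr)v(y).
\end{multline*}
As $\ld^{-1}\approx\delta^2$, this is $O\bigl(\delta\,U(x)^{1/2}V(y)^{1/2}\bigr)$. Since $\mu\ge\ld$, the same bound holds for $(\mu^{-2}\Delta_y+\rho_0)(\Gamma w)$.

Let $\Xi$ be the variable dual to $X$, and let $\widetilde{\Gamma w}(\Xi,\zeta)$ be the Fourier transform in both variables. The frequencies dual to $x$ and $y$ are $\ld\xi$ and $\mu\eta$, where
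\[
\xi=\frac\Xi\Lambda+\frac\zeta\ld,\qquad\eta=\frac\Xi\Lambda-\frac\zeta\mu,\qquad\xi-\eta=\frac\zeta m .
\]
Define
\[
\Upsilon(\Xi,\zeta)=1+\delta^{-2}(|\xi|^2-\rho_0)^2+\delta^{-2}(|\eta|^2-\rho_0)^2 .
\]
By Plancherel's theorem and the bounds just proved,
\[
\iint\Upsilon\,|\widetilde{\Gamma w}|^2\,d\Xi\,d\zeta\lesssim\iint_{\supp\Gamma}U(x)V(y)\,dx\,dy .
\]
Apply Plancherel's theorem in $X$ to the left side of \eqref{eq:circle}, and then the Cauchy-Schwarz inequality with weight $\Upsilon$ on each circle. We see that the bound \eqref{eq:piece} follows from
\begin{equation}\label{eq:arcs}
\int_{|\zeta|=r}\frac{d\sigma(\zeta)}{\Upsilon(\Xi,\zeta)}\lesssim\delta^{-1},\qquad\Xi\in\R^2,\quad0<r\le R .
\end{equation}

To prove \eqref{eq:arcs}, fix $\Xi$ and $r$. On the part of the circle where $|\xi|^2+|\eta|^2<1.9$, one of $|\xi|^2$, $|\eta|^2$ is less than $0.95$, while $\rho_0\ge0.99$. There $\Upsilon\gtrsim\delta^{-2}$, so this part contributes $O(R\delta^2)=O(1)$. On the rest of the circle,
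\begin{equation}\label{eq:notantipodal}
|\xi+\eta|^2=2|\xi|^2+2|\eta|^2-r^2/m^2\ge3.8-3.5>\tfrac14 .
\end{equation}
Write $\zeta=r(\cos\theta,\sin\theta)$ and $\zeta^\perp=r(-\sin\theta,\cos\theta)$, and consider
\[
\ell(\theta)=|\xi|^2-|\eta|^2=\frac2{m\Lambda}\,\Xi\cdot\zeta+(\ld^{-2}-\mu^{-2})r^2 .
\]
Then $\Upsilon\ge1+\ell^2/(2\delta^2)$. Since $\xi+\eta-2\Xi/\Lambda$ is parallel to $\zeta$, we have
\[
m\ell=(\xi+\eta)\cdot\zeta,\qquad m\ell'=(\xi+\eta)\cdot\zeta^\perp .
\]
So \eqref{eq:notantipodal} implies $r\le2m(|\ell|+|\ell'|)$. As $d\sigma=r\,d\theta$, the rest of the circle contributes at most
\[
2m\int_0^{2\pi}\frac{|\ell|+|\ell'|}{1+\ell^2/(2\delta^2)}\,d\theta\lesssim m\delta\approx\delta^{-1}.
\]
Indeed, the part of the integrand containing $|\ell|$ is at most $\delta$. For the part containing $|\ell'|$, the circle is the union of two arcs on which $\ell$ is monotone, and on each we take $\ell$ as the variable of integration. This proves \eqref{eq:arcs}.
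\end{proof}

\subsection{Proof of Proposition \ref{prop:plane}}
By Lemma \ref{lem:positive}, we have to show that $\|\Theta f\|^2\lesssim\cE$. We use the following form of the Cauchy-Schwarz inequality. If $a(t,s)$ is a Borel function, bounded in $s$ for each $t$, and $Y(t)$ is a square integrable function with values in $L^2(\R^2_X)$, then
\begin{equation}\label{eq:spectralCS}
\Bigl\|\int a(t,H)Y(t)\,dt\Bigr\|^2\le\Bigl(\sup_{s\in\R}\int|a(t,s)|^2dt\Bigr)\int\|Y(t)\|^2dt .
\end{equation}
To see this, pair the integral with a unit vector $\phi$, and note that
\[
\int\|a(t,H)^*\phi\|^2dt=\iint|a(t,s)|^2\,dt\,d\varsigma(s),
\]
where the probability measure $\varsigma$ is the spectral measure of $\phi$.

The function $\widehat W(\zeta)$ is a Schwartz function of $\zeta$ with values in the domain of $H$, and
\begin{equation}\label{eq:inversion}
\Theta f=\frac1{2\pi}\int_{\R^2}\Theta\widehat W(\zeta)\,d\zeta,\qquad
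(H-|\zeta|^2)\widehat W(\zeta)=\widehat F(\zeta).
\end{equation}
We split the integral at $|\zeta|=R$.

\medskip
\noindent\textbf{The region $|\zeta|>R$.}
Here $\Theta\widehat W(\zeta)=a(\zeta,H)\widehat F(\zeta)$, where
\[
a(\zeta,s)=\frac{(R^2-s)^{1/2}}{m\,(s-|\zeta|^2)}\quad\text{for }s<R^2,\qquad a(\zeta,s)=0\quad\text{for }s\ge R^2 .
\]
For every $s<R^2$ we have $\int_{|\zeta|>R}|a(\zeta,s)|^2d\zeta=\pi m^{-2}$. By \eqref{eq:spectralCS} and Lemma \ref{lem:equation},
\begin{equation}\label{eq:outer}
\Bigl\|\int_{|\zeta|>R}\Theta\widehat W(\zeta)\,d\zeta\Bigr\|^2\le\pi m^{-2}\|F\|^2\lesssim\cE .
\end{equation}

\medskip
\noindent\textbf{The region $|\zeta|\le R$.}
For $0<r\le R$ put
\[
h(r)=\int_{|\zeta|=r}\widehat W\,d\sigma,\qquad k(r)=\int_{|\zeta|=r}\widehat F\,d\sigma,\qquad
b(r)=\delta^{-1}(r+\delta^{-1}).
\]
By \eqref{eq:inversion}, $(H-r^2)h(r)=k(r)$. Hence
\[
\Theta h(r)=a(r,H)\Bigl(h(r)+\frac{i\,k(r)}{b(r)}\Bigr),\qquad\text{where now}\quad
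a(r,s)=\frac{m^{-1}(R^2-s)_+^{1/2}}{1+i(s-r^2)/b(r)} .
\]
We claim that
\begin{equation}\label{eq:aint}
\sup_{s\in\R}\int_0^R|a(r,s)|^2\,dr\lesssim\delta^{-1}
\end{equation}
and
\begin{equation}\label{eq:hk}
\int_0^R\Bigl(\|h(r)\|^2+\frac{\|k(r)\|^2}{b(r)^2}\Bigr)dr\lesssim\delta\,\cE .
\end{equation}

For \eqref{eq:aint}, suppose first that $s\ge-R^2$, so that the numerator of $a$ is bounded. The range $r\le\delta^{-1}$ contributes $O(\delta^{-1})$. For $r\ge\delta^{-1}$ we have $b(r)\le2r/\delta$ and $|s-r^2|\ge r\,|r-\sqrt{s_+}|$. Thus
\[
|a(r,s)|^2\lesssim\bigl(1+\delta^2(r-\sqrt{s_+})^2\bigr)^{-1},
\]
whose integral is also $O(\delta^{-1})$. If instead $s<-R^2$, then
\[
|a(r,s)|^2\le\frac{2|s|}{m^2}\cdot\frac{b(R)^2}{s^2}\lesssim\frac1{\delta^2m^2},
\]
because $b(R)\lesssim m/\delta$. The integral over $(0,R)$ is then $O(1)$. This proves \eqref{eq:aint}.

In \eqref{eq:hk}, the bound for $h$ is Lemma \ref{lem:circle} with $Z=W$ and $q=1$. For $k$ we use \eqref{eq:F} to write
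\[
\frac{k(r)}{b(r)}=\frac1{1+\delta r}\int_{|\zeta|=r}\widehat G\,d\sigma
+\frac{2i\,\delta r}{1+\delta r}\sum_{j=1}^2\int_{|\zeta|=r}\frac{\zeta_j}{|\zeta|}\,\widehat W_j\,d\sigma .
\]
The terms in the sum are again covered by Lemma \ref{lem:circle}. The squared norm of the first term is at most
\[
\frac{2\pi r}{(1+\delta r)^2}\int_{|\zeta|=r}\|\widehat G\|^2d\sigma
\le\frac{2\pi}\delta\int_{|\zeta|=r}\|\widehat G\|^2d\sigma ,
\]
and the integral of this in $r$ is at most $2\pi\delta^{-1}\|G\|^2\lesssim\delta\cE$. This proves \eqref{eq:hk}.

From \eqref{eq:spectralCS}, \eqref{eq:aint} and \eqref{eq:hk} we conclude that
\[
\Bigl\|\int_{|\zeta|\le R}\Theta\widehat W(\zeta)\,d\zeta\Bigr\|^2
=\Bigl\|\int_0^R\Theta h(r)\,dr\Bigr\|^2\lesssim\cE .
\]
With \eqref{eq:inversion} and \eqref{eq:outer} this gives $\|\Theta f\|^2\lesssim\cE$, and completes the proof of Proposition \ref{prop:plane}. \qed

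\begin{remark}
On surfaces, Theorem \ref{thm:main} also yields estimates in other Lebesgue spaces. We have $\|e_\ld e_\mu\|_1\le1$, and $\|e_\ld e_\mu\|_3\lesssim\ld^{1/4}\mu^{1/12}$ by \cite{GHT} or \cite[Theorem 1.4]{GZZ}. With $\cK=\cK(e_\ld,e_\mu)$, H\"older's inequality gives
\[
\|e_\ld e_\mu\|_{L^p(M)}\lesssim
\begin{cases}
(\ld^{\frac12}\cK)^{1-\frac1p},&1\le p\le2,\\[2pt]
\ld^{\frac14}\mu^{\frac14-\frac1{2p}}\,\cK^{\frac3p-1},&2\le p\le3 .
\end{cases}
\]
We have proved optimality only for $p=2$. For $n\ge3$ and $1<p<2$, the linear results of \cite{Q} show that, when $e_\mu=e_\ld$, one can do better than interpolate with \eqref{eq:high2}. We do not know the sharp bilinear Kakeya-Nikodym estimate in that range.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BV} D. Beltran and L. Vega, \emph{Bilinear identities involving the $k$-plane transform and Fourier extension operators}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{150} (2020), 3349--3377.

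\bibitem{Bl} M. D. Blair, \emph{Nonconcentration of eigenfunctions in microlocal Kakeya-Nikodym norms: a phase space approach}, arXiv:2607.28882.

\bibitem{BS1} M. D. Blair and C. D. Sogge, \emph{Refined and microlocal Kakeya-Nikodym bounds for eigenfunctions in two dimensions}, Anal. PDE \textbf{8} (2015), 747--764.

\bibitem{BS2} M. D. Blair and C. D. Sogge, \emph{Refined and microlocal Kakeya-Nikodym bounds of eigenfunctions in higher dimensions}, Comm. Math. Phys. \textbf{356} (2017), 501--533.

\bibitem{Bo} J. Bourgain, \emph{Geodesic restrictions and $L^p$-estimates for eigenfunctions of Riemannian surfaces}, in: Linear and complex analysis, Amer. Math. Soc. Transl. Ser. 2, vol. 226, 2009, 27--35.

\bibitem{BGT1} N. Burq, P. G\'erard and N. Tzvetkov, \emph{Bilinear eigenfunction estimates and the nonlinear Schr\"odinger equation on surfaces}, Invent. Math. \textbf{159} (2005), 187--223.

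\bibitem{BGT2} N. Burq, P. G\'erard and N. Tzvetkov, \emph{Multilinear eigenfunction estimates and global existence for the three dimensional nonlinear Schr\"odinger equations}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{38} (2005), 255--301.

\bibitem{BL} N. Burq and G. Lebeau, \emph{Injections de Sobolev probabilistes et applications}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{46} (2013), 917--962.

\bibitem{CF} A. C\'ordoba and C. Fefferman, \emph{Wave packets and Fourier integral operators}, Comm. Partial Differential Equations \textbf{3} (1978), 979--1005.

\bibitem{Fe} C. Fefferman, \emph{Inequalities for strongly singular convolution operators}, Acta Math. \textbf{124} (1970), 9--36.

\bibitem{GZZ} S. Gan, C. Zhang and Z. Zhu, \emph{Sharp endpoint multilinear estimates for oscillatory integrals and spectral clusters}, arXiv:2606.26550.

\bibitem{GWX} C. Gao, S. Wu and Y. Xi, \emph{Sharp microlocal Kakeya-Nikodym estimates for eigenfunctions with applications}, arXiv:2509.01116.

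\bibitem{GHT} Z. Guo, X. Han and M. Tacy, \emph{$L^p$ bilinear quasimode estimates}, J. Geom. Anal. \textbf{29} (2019), 2242--2289.

\bibitem{LX} D. Liu and Y. Xi, \emph{Sharp Kakeya-Nikodym bounds for eigenfunctions via Mizohata-Takeuchi estimates}, arXiv:2612.43399.

\bibitem{MSXY} C. Miao, C. D. Sogge, Y. Xi and J. Yang, \emph{Bilinear Kakeya-Nikodym averages of eigenfunctions on compact Riemannian surfaces}, J. Funct. Anal. \textbf{271} (2016), 2752--2775; arXiv:1602.06936.

\bibitem{PV} F. Planchon and L. Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009), 261--290.

\bibitem{Q} S. Qian, \emph{A sharp endpoint Kakeya-Nikodym estimate for eigenfunctions}, arXiv:2612.50251.

\bibitem{Sm} H. F. Smith, \emph{Spectral cluster estimates for $C^{1,1}$ coefficients}, Amer. J. Math. \textbf{128} (2006), 1069--1103.

\bibitem{S88} C. D. Sogge, \emph{Concerning the $L^p$ norm of spectral clusters for second-order elliptic operators on compact manifolds}, J. Funct. Anal. \textbf{77} (1988), 123--138.

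\bibitem{S11} C. D. Sogge, \emph{Kakeya-Nikodym averages and $L^p$-norms of eigenfunctions}, Tohoku Math. J. (2) \textbf{63} (2011), 519--538.

\bibitem{SH} C. D. Sogge, \emph{Hangzhou lectures on eigenfunctions of the Laplacian}, Ann. of Math. Stud., vol. 188, Princeton University Press, 2014.

\bibitem{S16} C. D. Sogge, \emph{Localized $L^p$-estimates of eigenfunctions: a note on an article of Hezari and Rivi\`ere}, Adv. Math. \textbf{289} (2016), 384--396.

\bibitem{SF} C. D. Sogge, \emph{Fourier integrals in classical analysis}, 2nd ed., Cambridge Tracts in Math., vol. 210, Cambridge University Press, 2017.

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., Amer. Math. Soc. Colloq. Publ., vol. 23, 1975.

\bibitem{Ta} D. Tataru, \emph{Strichartz estimates for second order hyperbolic operators with nonsmooth coefficients. II}, Amer. J. Math. \textbf{123} (2001), 385--423.

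\bibitem{Zy} A. Zygmund, \emph{On Fourier coefficients and transforms of functions of two variables}, Studia Math. \textbf{50} (1974), 189--201.

\end{thebibliography}

\end{document}
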